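# A short proof of the Feynman–Kac formula for the renormalized Nelson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matte and Møller proved a Feynman–Kac formula for the renormalized $N$-particle Nelson Hamiltonian, with a Kato decomposable potential and any boson mass $\mu\ge0$. They also obtained norm convergence as the cutoff is removed, and the lower bound $-Cg^4N^3$ in the absence of a potential. We give a short, self-contained proof of these results. We work with one boson momentum at a time. For a single momentum, the quadratic variation of the martingale part of the action is bounded by the action itself. Jensen's inequality then sums the momenta. Only scalar stochastic calculus is used.

## 1. Introduction

**Known results.** Nelson [Ne] constructed the renormalized Hamiltonian, and Ammari [Am] proved norm resolvent convergence for massive bosons. There are later operator-theoretic constructions [GW, LS], but these do not give a path integral. Gubinelli, Hiroshima and Lőrinczi [GHL] proved strong convergence of the semigroups by path integration, using matrix elements between special vectors. Bley [Bl] proved the lower bound $-Cg^4N^3$ up to a squared logarithm.

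Matte and Møller [MM] removed the logarithm and proved the full Feynman–Kac formula, which has an operator-valued integrand and applies to every vector. Their method has been adapted to a two-dimensional relativistic model [HM1] and to polarons [HM2]. For the three-dimensional Nelson model I know of no other proof, and recent papers [HH, Sa] quote the formula from [MM].

**What is new.** The contribution is the proof. It replaces the main steps of [MM, §§3–5] as follows.

| Step | In [MM] | Here |
|---|---|---|
| Renormalized action and its exponential moments | Repeated Itô expansions into five terms, one a double stochastic integral; a further Itô formula in Hilbert space; a stochastic Gronwall lemma | One scalar product rule and a pathwise absorption (Lemma 1), then Jensen's inequality |
| Arguments of the creation and annihilation operators | Hilbert-space-valued martingales, including a two-parameter family controlled by Kolmogorov's test | One integration by parts and a union bound (Lemma 2), then Jensen's inequality |
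| Semigroup properties | Markov and time-reversal identities for the integrand, and a separate proof of strong continuity | All inherited from $e^{-tH_\kappa}$, because the convergence is uniform down to $t=0$ |

The statement also improves slightly. The renormalized action gets a formula without stochastic integrals, and the cutoffs need only converge pointwise.

**What is borrowed.** The form of the integrand and its differential equation come from [GMM, MM]. Identity (9) is the one-mode version of the first Itô expansion in [GHL] and [MM, Lemma 4.3]. The resulting pair potential is also used in [HM1]. Splitting momenta at $|k|\sim g^2N$ and estimating a pair potential in $L^2$ follow [MM], and the use of independence between particles follows [Bl]. An energy identity is used to control a quadratic variation in [MM, Lemmas 3.23 and 4.11], where it produces a second martingale. No result of these papers is used in the proof below.

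## 2. Setting and theorem

### The model

Let $\mathcal F$ be the bosonic Fock space over $\mathfrak h=L^2(\mathbb R^3)$. Inner products are antilinear in the first entry. Fix $N\in\mathbb N$, $g\in\mathbb R$ and $\mu\ge0$. For $k\in\mathbb R^3$ write
$$r=|k|,\qquad \omega=\sqrt{r^2+\mu^2},\qquad \lambda=r^2/2,\qquad \nu=\omega+\lambda .$$
Let $\eta$ and $\chi_\kappa$, $\kappa\in\mathbb N$, be even Borel functions $\mathbb R^3\to[0,1]$, with $\chi_\kappa\in L^2$ and $\chi_\kappa\to1$ pointwise. This includes the cutoffs of [MM]. Put $\chi_\infty=1$ and
$$f=g\eta\,\omega^{-1/2},\qquad f_\kappa=\chi_\kappa f,\qquad E_\kappa=\int \frac{f_\kappa^2}{\nu}\,dk\quad(\kappa<\infty).$$

Let $V=V_+-V_-$ on $\mathbb R^{3N}$, where $V_\pm\ge0$, $V_-$ is in the Kato class, and $V_+$ is locally in the Kato class. Write $H_f=d\Gamma(\omega)$ and $\varphi(h)=a^\dagger(h)+a(h)$. For $\kappa<\infty$ define, as a form sum in $L^2(\mathbb R^{3N},\mathcal F)$,
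$$H_\kappa=-\tfrac12\Delta+V+H_f+\varphi\Big(\sum_{j=1}^N e^{-ik\cdot x_j}f_\kappa\Big)+NE_\kappa .$$

### The integrand

Under $\mathbb P_x$, let $X=(X^1,\dots,X^N)$ be canonical Brownian motion started at $x\in\mathbb R^{3N}$, with its completed filtration. For each $k\neq0$ define the scalar processes
$$\rho_t=\sum_{j=1}^Ne^{-ik\cdot X^j_t},\qquad z^+_t=\int_0^te^{-(t-s)\omega}\rho_s\,ds,\qquad z^-_t=\int_0^te^{-s\omega}\rho_s\,ds,$$
$$A_t=\int_0^t\operatorname{Re}\big(\overline{z^+_s}\rho_s\big)\,ds,\qquad \alpha_t=A_t-\frac1\nu\int_0^t|\rho_s|^2\,ds .$$

For $\kappa\le\infty$ let $w_\kappa(y)=\int e^{ik\cdot y}f_\kappa^2\nu^{-1}dk$. Since $f_\kappa^2/\nu\le g^2/r^2$, this is the Fourier transform of an even function in $L^1+L^2$. For $\kappa<\infty$ the integral converges absolutely. For $\kappa=\infty$ we fix a real Borel version. Define
$$U^\pm_{\kappa,t}=f_\kappa z_t^\pm,\qquad 
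u_{\kappa,t}=\int f_\kappa^2\,\alpha_t\,dk+\sum_{j\ne l}\int_0^tw_\kappa(X^j_s-X^l_s)\,ds. \tag{1}$$
For $\kappa<\infty$, the identity $|\rho|^2=N+\sum_{j\neq l}e^{ik\cdot(X^j-X^l)}$ and the symmetry $k\mapsto-k$ show that $u_\kappa$ is Feynman's action with its counterterm:
$$u_{\kappa,t}=\int_0^t\langle U^+_{\kappa,s},\rho_sf_\kappa\rangle\,ds-NE_\kappa t. \tag{2}$$

Let $\mathfrak k=L^2(\mathbb R^3,(1+\omega^{-1})dk)$. For $h\in\mathfrak k$ and $t>0$ set
$$\|h\|_{(t)}^2=\int\Big(1+\frac1{t\omega}\Big)|h|^2dk,\qquad F_t(h)=\sum_{n\ge0}\frac{a^\dagger(h)^n}{n!}\,e^{-tH_f/2}.$$
The series converges in norm by Lemma 5. Finally, put $W_{\kappa,0}=1$ and
$$W_{\kappa,t}=e^{\,u_{\kappa,t}-\int_0^tV(X_s)ds}\,F_t(-U^+_{\kappa,t})\,F_t(-U^-_{\kappa,t})^* .$$
Note that $W_\infty$ does not involve the cutoffs. Throughout, $C$ denotes universal constants.

**Theorem.** *Let $\kappa\in\mathbb N\cup\{\infty\}$, $x\in\mathbb R^{3N}$ and $p,t>0$.*

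*(i) Almost surely, the integrals in (1) converge absolutely at all times. The processes $u_\kappa$ and $U^\pm_\kappa$ are continuous and adapted, with values in $\mathbb R$ and $\mathfrak k$. As $\kappa\to\infty$ they converge to $u_\infty$ and $U^\pm_\infty$ in probability, locally uniformly in time.*

*(ii) We have*
$$\mathbb E_x\sup_{s\le t}e^{p|u_{\kappa,s}|}\le C^Ne^{Cp^2g^4N^3t},\qquad 
\mathbb E_x\sup_{0<s\le t}e^{p\|U^\pm_{\kappa,s}\|_{(s)}^2}\le5(2+t)^{Cpg^2N^2}e^{Cp^2g^4N^3},$$
*and $\sup_{\kappa,x}\mathbb E_x\sup_{s\le t}\|W_{\kappa,s}\|^p<\infty$.*

*(iii) As $\kappa\to\infty$, $H_\kappa$ converges in the norm resolvent sense to a self-adjoint operator $H_\infty$, and $\sup_{0\le s\le t}\|e^{-sH_\kappa}-e^{-sH_\infty}\|\to0$.*

*(iv) For every $\Psi\in L^2(\mathbb R^{3N},\mathcal F)$ and almost every $x$,*
$$(e^{-tH_\kappa}\Psi)(x)=\mathbb E_x\big[W_{\kappa,t}^*\Psi(X_t)\big]. \tag{3}$$

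*(v) $H_\kappa\ge-Cg^4N^3-c(V_-)$, where $c(V_-)$ depends only on $V_-$ and $c(0)=0$.*

This contains formula (1.1), Theorems 2.4 and 5.13, and Corollary 5.16 of [MM]. The limiting processes in [MM] are limits in probability of the same cutoff processes, so they agree with ours. Section 7 deduces the formula for fiber Hamiltonians. We do not revisit the $L^p$ theory, the non-Fock representation, or the applications in [MM].

### Textbook tools

**(T1) Exponential martingale inequality** [RY]. Let $m$ be a real continuous local martingale with $m_0=0$, and let $\theta,y>0$. The maximal inequality for the positive supermartingales $e^{\pm\theta m-\theta^2\langle m\rangle/2}$ gives
$$\mathbb P\Big(\sup_{t\ge0}\big(\theta|m_t|-\tfrac12\theta^2\langle m\rangle_t\big)>y\Big)\le2e^{-y}.$$
In particular, if $\langle m\rangle_t\le v$ for a constant $v$, then $\mathbb P(m_t^2>2vy)\le2e^{-y}$.

**(T2) Khasminskii's lemma.** Let $b$ be a Brownian motion from $0$ and let $v\ge0$ be Borel. If $\mathbb E\int_0^\tau v(s_0+s,y+b_s)\,ds\le\frac12$ for all $s_0,y$, then
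$$\mathbb E\exp\int_0^tv(s,y+b_s)\,ds\le2^{1+t/\tau}.$$
Indeed, on an interval of length $\tau$, the Markov property bounds the $n$-th term of the exponential series by $2^{-n}$. One then iterates over intervals.

A Kato class function $V_-$ is infinitesimally form bounded relative to $-\Delta$, and $\sup_x\mathbb E_x\int_0^\tau V_-(X_s)ds\to0$ as $\tau\to0$ [AS]. So the lemma applies to every multiple of $V_-$. By localization, $\int_0^tV_+(X_s)ds<\infty$ almost surely.

**(T3) Fock space** [Ar, Pa]. The exponential vectors $\zeta(h)=\bigoplus_n\zeta_n(h)$, where $\zeta_n(h)=h^{\otimes n}/\sqrt{n!}$, satisfy
$$\langle\zeta(h),\zeta(h')\rangle=e^{\langle h,h'\rangle},\qquad a(v)\zeta(h)=\langle v,h\rangle\zeta(h),\qquad e^{-tH_f}\zeta(h)=\zeta(e^{-t\omega}h).$$
They span a core for $a(v)$. Those with $h\in D(\omega)$ span a core for $H_f$. Also $\|\varphi(v)\psi\|\le2\|v\|_{(1)}\|(H_f+1)^{1/2}\psi\|$.

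**(T4) Monotone convergence of forms** [RS, Theorems S.14, S.16, VIII.20]. Suppose closed forms with a common lower bound converge monotonically to a closed, densely defined form. Then the associated semigroups converge strongly.

## 3. One mode

Fix $k\ne0$. Call a random variable $\xi\ge0$ *tame* if $\mathbb P_x(\xi>y)\le4e^{-y}$ for all $x$ and all $y>0$.

By Itô's formula,
$$d\rho=-\lambda\rho\,dt+dM,\qquad dM=-i\sum_je^{-ik\cdot X^j}\,k\cdot dX^j. \tag{4}$$
The particles are independent. Hence, for every continuous adapted complex process $\gamma$,
$$\Big\langle\operatorname{Re}\int\gamma\,dM\Big\rangle_t\le Nr^2\int_0^t|\gamma_s|^2ds. \tag{5}$$
From $\dot z^+=\rho-\omega z^+$ we get the energy identity
$$A_t=\tfrac12|z_t^+|^2+\omega\int_0^t|z_s^+|^2ds. \tag{6}$$
In particular $A_t\ge0$. Together with $|\rho|\le N$, this gives the trivial bounds
$$|z_t^\pm|\le N\min(t,1/\omega),\qquad|\dot z_t^\pm|\le2N,\qquad|\alpha_t|\le N^2t/\omega. \tag{7}$$

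The next lemma is the heart of the proof.

**Lemma 1.** *For each $0<\varepsilon\le\frac12$ there is a tame $\xi$ such that, for all $t\ge0$,*
$$|\alpha_t|\le\frac{2N^2}{\omega\nu}+\frac{2\varepsilon N^2t}{\nu}+\frac{Nr^2}{\varepsilon\,\omega\nu^2}\,\xi. \tag{8}$$

*Proof.* Write $z=z^+$. The product rule gives $d(\bar z\rho)=(|\rho|^2-\nu\bar z\rho)\,dt+\bar z\,dM$. Taking real parts,
$$\nu\alpha_t=m_t-\operatorname{Re}(\bar z_t\rho_t),\qquad m=\operatorname{Re}\int\bar z\,dM. \tag{9}$$
By (5) and (6), the quadratic variation of $m$ is controlled by the action itself:
$$\langle m\rangle_t\le\frac{Nr^2}{\omega}A_t\le\frac{Nr^2}{\omega}\Big(|\alpha_t|+\frac{N^2t}{\nu}\Big).$$
Take $\theta=2\varepsilon\omega\nu/(Nr^2)$. By (T1), $\xi=\sup_t(\theta|m_t|-\frac12\theta^2\langle m\rangle_t)$ is tame. By (9) and (7),
$$\nu|\alpha_t|\le\frac{N^2}{\omega}+\frac\xi\theta+\frac\theta2\langle m\rangle_t\le\frac{N^2}\omega+\frac\xi\theta+\varepsilon\nu|\alpha_t|+\varepsilon N^2t .$$
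Absorb $\varepsilon\nu|\alpha_t|$ into the left side. ∎

With $\varepsilon\approx r^{-1/2}$, the lemma says that $f^2\alpha_t$ is of order $r^{-7/2}$ for large $r$. This is integrable in three dimensions, which is why the renormalized action exists.

Put $Z_t=\max_\pm\sup_{s\le t}|z_s^\pm|$.

**Lemma 2.** *For each $t>0$ there is a tame $\xi$ such that*
$$Z_t^2\le\frac{128N^2}{r^4}+\frac{16N}{r^3}\big(\ln(2+r^2t)+\xi\big). \tag{10}$$
*Moreover, for $0<s\le t$,*
$$\Big(1+\frac1{s\omega}\Big)\mathbb E_x|z_s^\pm|^2\le\frac{3N^2}{2\omega}\min\Big(t,\frac2\lambda\Big). \tag{11}$$

*Proof.* Fix $s$ and a sign. Then $z_s^\pm=\int_0^s\gamma(\sigma)\rho_\sigma d\sigma$, where $\gamma$ is deterministic and monotone, $0<\gamma\le1$, and $\int_0^s\gamma^2\le\min(s,\frac1{2\omega})$. By (4),
$$\lambda z_s^\pm=G_s^\pm-\int_0^s\gamma\,d\rho,\qquad G_s^\pm=\int_0^s\gamma\,dM .$$
Integration by parts gives
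$$\Big|\int_0^s\gamma\,d\rho\Big|\le N\big(\gamma(0)+\gamma(s)+|\gamma(s)-\gamma(0)|\big)\le2N.$$
By (5), the real and imaginary parts of $G_s^\pm$ are terminal values of martingales with quadratic variation at most $Nr/2$. So $|G_s^\pm|^2/(2Nr)$ is tame by (T1).

Let $G$ be the maximum of $|G^\pm_s|$ over both signs and all $s\in[0,t]\cap\lambda^{-1}\mathbb Z$. There are at most $2+r^2t$ choices. By a union bound,
$$\xi=\big(G^2/(2Nr)-\ln(2+r^2t)\big)_+$$
is tame. Between grid points, $\lambda z^\pm$ changes by at most $2N$, by (7). Thus $\lambda Z_t\le4N+G$, and squaring gives (10).

For (11), the Cauchy–Schwarz inequality in $j$ and then the Schur test give
$$\mathbb E_x|z_s^\pm|^2\le N^2\int_0^s\!\!\int_0^s\gamma(\sigma)\gamma(\sigma')e^{-\lambda|\sigma-\sigma'|}d\sigma\,d\sigma'\le N^2\min\Big(s,\frac2\lambda\Big)\int_0^s\gamma^2 .$$
Finally, $(1+\frac1{s\omega})\int_0^s\gamma^2\le\frac3{2\omega}$. ∎

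In both lemmas we now take $\xi$ to be the smallest value in $[0,\infty]$ for which the inequality holds. It suffices to check rational times, so $\xi$ is jointly Borel in $k$, $\varepsilon$ and the path.

## 4. Summing the modes

A tame variable satisfies $\mathbb E_xe^{\xi/2}\le5$. Let $\xi(k)$ be a jointly measurable family of tame variables, and let $q\ge0$ be deterministic. Jensen's inequality for the probability density $q/\!\int q$ gives
$$\int q\,dk\le\tfrac12\quad\Longrightarrow\quad\mathbb E_x\exp\int q(k)\xi(k)\,dk\le5. \tag{12}$$
No independence between modes is needed.

In this section we may assume $g\neq0$. Fix $p,t>0$ and put
$$\Lambda=128\pi pg^2N .$$
We use $f^2\le g^2/r$, $\omega\ge r$ and $\nu\ge r(2+r)/2$, so all bounds are uniform in $\mu$ and $\eta$. Define
$$S_t=\int f^2\sup_{s\le t}|\alpha_s|\,dk,\qquad R_t=8\pi g^2N^2+\int f^2Z_t^2\,dk .$$

**Lemma 3.** *We have*
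$$\mathbb E_xe^{pS_t}\le5e^{N/8+Cp^2g^4N^3t},\qquad \mathbb E_xe^{pR_t}\le5(2+t)^{Cpg^2N^2}e^{Cp^2g^4N^3}.$$
*Moreover, $f^2\,\mathbb E_x\sup_{s\le t}|\alpha_s|$ is bounded by an integrable function of $k$ that does not depend on $x$.*

*Proof.* By (7), the modes $r\le\Lambda$ contribute at most $4\pi g^2N^2\Lambda t$ to $S_t$. For $r>\Lambda$, apply Lemma 1 with
$$\varepsilon=\frac{\Lambda}{2\sqrt{(2+\Lambda)(2+r)}}\le\frac12 .$$
It gives
$$4\pi r^2f^2\sup_{s\le t}|\alpha_s|\le16\pi g^2\Big[\frac{N^2}{r(2+r)}+\frac{\varepsilon N^2t}{2+r}+\frac{N\,\xi(k)}{\varepsilon(2+r)^2}\Big].$$
The three radial integrals are
$$\int_\Lambda^\infty\frac{dr}{r(2+r)}\le\frac1\Lambda,\qquad\int_\Lambda^\infty\frac{\varepsilon\,dr}{2+r}=\frac{\Lambda}{2+\Lambda},\qquad\int_\Lambda^\infty\frac{dr}{\varepsilon(2+r)^2}=\frac4\Lambda .$$
Therefore
$$pS_t\le\frac N8+12\pi pg^2N^2\Lambda t+\int q\,\xi\,dk,\qquad\int q\,dk=\frac{64\pi pg^2N}{\Lambda}=\frac12 .$$
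Now (12) gives the first bound. The same pointwise estimates, with $\mathbb E_x\xi\le4$, give the last assertion.

For $R_t$, split at $L=1+\Lambda$. By (7), the modes $r\le L$ contribute at most
$$4\pi g^2N^2\int_0^Lr\min(t,1/r)^2dr\le4\pi g^2N^2\big(\tfrac12+\ln(2+t)+\Lambda\big).$$
For $r>L$, (10) gives
$$4\pi r^2f^2Z_t^2\le64\pi g^2\Big[\frac{8N^2}{r^3}+\frac{N\ln(2+r^2t)}{r^2}+\frac{N\xi(k)}{r^2}\Big].$$
Since $L\ge1$, the first two terms integrate to at most $Cg^2N^2\ln(2+t)$. In $pR_t$, the variables $\xi(k)$ have total weight $64\pi pg^2N/L\le\frac12$. Apply (12) again. ∎

It remains to treat the pair potential. Write
$$I_t(w)=\sum_{j\neq l}\int_0^t|w(X_s^j-X_s^l)|\,ds.$$

**Lemma 4.** *For $\kappa\le\infty$ we have $\mathbb E_xe^{pI_t(w_\kappa)}\le2^Ne^{Cp^2g^4N^3t}$. Moreover, $\sup_x\mathbb E_xI_t(w_\infty-w_\kappa)\to0$ as $\kappa\to\infty$.*

*Proof.* Let $w\in L^2(\mathbb R^3)$. The three-dimensional heat kernel has $L^2$ norm $(4\pi s)^{-3/4}$. So for a Brownian motion $b$ and any deterministic continuous path $y$,
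$$\mathbb E\int_0^\tau|w(b_s+y_s)|\,ds\le\|w\|_{L^2}\,\tau^{1/4}.$$
Conditioning on $X^l$ gives
$$\mathbb E_xI_t(w)\le N^2\|w\|_{L^2}\,t^{1/4}. \tag{13}$$
In particular, the version of $w_\infty$ is irrelevant. Next, by convexity,
$$e^{I_t(w)}\le\frac1N\sum_l\prod_{j\ne l}\exp\Big(N\int_0^t|w(X^j_s-X^l_s)|\,ds\Big).$$
Given $X^l$, the factors of the $l$-th product are independent. Applying (T2) to each with $\tau=(2N\|w\|_{L^2})^{-4}$, we get
$$\mathbb E_xe^{I_t(w)}\le2^{\,N+16N^5\|w\|_{L^2}^4t}. \tag{14}$$

Split $w_\kappa=w^<+w^>$ at momentum $r=\Lambda$. Since $f_\kappa^2/\nu\le g^2/r^2$, we have $\|w^<\|_{L^\infty}\le4\pi g^2\Lambda$ and, by Plancherel, $\|w^>\|_{L^2}^2\le Cg^4/\Lambda$. Use $I_t(w^<)\le N^2t\|w^<\|_{L^\infty}$, and apply (14) to $pw^>$. This proves the first claim.

By dominated convergence in $k$, the corresponding two parts of $w_\infty-w_\kappa$ tend to zero in $L^\infty$ and in $L^2$. So (13) proves the second claim. ∎

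**Proof of (i) and the first two bounds in (ii).** By (7), for $s>0$,
$$\frac1s\int\frac{f^2Z_s^2}{\omega}\,dk\le\frac{4\pi g^2N^2}{s}\int_0^\infty\min(s,1/r)^2dr=8\pi g^2N^2 .$$
Hence, for all $\kappa\le\infty$ and $0<s\le t$,
$$|u_{\kappa,s}|\le S_t+I_t(w_\kappa),\qquad\|U^\pm_{\kappa,s}\|_{(s)}^2\le R_t. \tag{15}$$
Lemmas 3 and 4 and the Cauchy–Schwarz inequality give the two moment bounds.

Outside a Borel set of paths that is null for every $\mathbb P_x$, the quantities $S_t$, $R_t$, $I_t(w_\infty)$ and $\int_0^t|V(X_s)|ds$ are finite for all $t$. We discard that set. For each $k$, the processes $\alpha$ and $z^\pm$ are continuous and adapted. By dominated convergence in $k$, so are $u_\kappa$ and $U_\kappa^\pm$. For the same reason, $U_\kappa^\pm=\chi_\kappa U^\pm_\infty\to U_\infty^\pm$ in $\mathfrak k$, locally uniformly in time. Finally,
$$\mathbb E_x\sup_{s\le t}|u_{\kappa,s}-u_{\infty,s}|\le\int(1-\chi_\kappa^2)f^2\,\mathbb E_x\sup_{s\le t}|\alpha_s|\,dk+\mathbb E_xI_t(w_\infty-w_\kappa)\longrightarrow0 \tag{16}$$
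uniformly in $x$, by Lemmas 3 and 4. ∎

## 5. The operator-valued integrand

**Lemma 5.** *Let $t>0$, and let $h,h'\in\mathfrak k$ satisfy $\|h\|_{(t)}^2,\|h'\|_{(t)}^2\le R$. The series $F_t(h)$ converges in norm, and*
$$\|F_t(h)\|\le e^{R/2},\qquad\|F_t(h)-F_t(h')\|\le e^R\|h-h'\|_{(t)} .$$
*For $v\in\mathfrak h$,*
$$F_t(h)\zeta(v)=\zeta(e^{-t\omega/2}v+h),\qquad F_t(h)^*\zeta(v)=e^{\langle h,v\rangle}\zeta(e^{-t\omega/2}v). \tag{17}$$

*Proof.* We use the standard dilation of a second-quantized contraction. Put $c=e^{-t\omega/2}$ and $d=\sqrt{1-c^2}$. Then $d^{-2}\le1+1/(t\omega)$, so $\|h/d\|\le\|h\|_{(t)}$. The map $J\zeta(v)=\zeta(cv)\otimes\zeta(dv)$ preserves inner products, so it extends to an isometry $\mathcal F\to\mathcal F\otimes\mathcal F$.

For $\psi\in\mathcal F$ let $\psi_n=J^*(\psi\otimes\zeta_n(h/d))$. Then
$$\langle\zeta(v),\psi_n\rangle=\frac{\langle v,h\rangle^n}{n!}\,\langle\zeta(cv),\psi\rangle. \tag{18}$$
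By (T3), this says that $\psi_0=e^{-tH_f/2}\psi$ and $a^\dagger(h)\psi_n=(n+1)\psi_{n+1}$. So $\psi_n$ is the $n$-th term of $F_t(h)\psi$, and its norm is at most $(R^n/n!)^{1/2}\|\psi\|$. Thus the series converges in norm, and
$$F_t(h)\psi=J^*\big(\psi\otimes\zeta(h/d)\big).$$
Summing (18) over $n$ gives (17). The two norm bounds follow because, for $\|v\|^2,\|v'\|^2\le R$, we have $\|\zeta(v)\|\le e^{R/2}$ and
$$\|\zeta(v)-\zeta(v')\|^2\le\sum_{n\ge1}\frac{n^2R^{n-1}}{n!}\|v-v'\|^2=(1+R)e^R\|v-v'\|^2\le e^{2R}\|v-v'\|^2. \qquad∎$$

In particular, $F_t$ is norm continuous on the separable space $\mathfrak k$, so $W_{\kappa,t}$ is a measurable function of the path. Put
$$Y_{\kappa,t}=\exp\Big(\int_0^tV_-(X_s)\,ds+S_t+I_t(w_\kappa)+I_t(w_\infty)+2R_t\Big).$$
By (15) and Lemma 5, $\|W_{\kappa,s}\|\le Y_{\kappa,t}$ for $s\le t$. By Hölder's inequality, (T2) and Lemmas 3 and 4, every moment of $Y_{\kappa,t}$ is bounded uniformly in $\kappa$ and $x$. This completes (ii). The same estimates give
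$$\limsup_{t\to\infty}\frac1{2t}\ln\sup_{\kappa,x}\mathbb E_xY_{\kappa,t}^2\le Cg^4N^3+c(V_-),\qquad c(0)=0. \tag{19}$$

**Lemma 6.** *For each $t>0$, $\ \sup_x\sup_{0\le s\le t}\mathbb E_x\|W_{\kappa,s}-W_{\infty,s}\|^2\to0$ as $\kappa\to\infty$.*

*Proof.* The difference vanishes at $s=0$. For $0<s\le t$ put
$$\delta=|u_{\kappa,s}-u_{\infty,s}|+\sum_\pm\|U^\pm_{\kappa,s}-U^\pm_{\infty,s}\|_{(s)} .$$
By (11) and dominated convergence,
$$\mathbb E_x\|U^\pm_{\kappa,s}-U^\pm_{\infty,s}\|_{(s)}^2\le\frac32g^2N^2\int(1-\chi_\kappa)^2\,\frac{\min(t,4/r^2)}{r^2}\,dk\longrightarrow0 .$$
Together with (16), this shows that $\mathbb E_x\delta\to0$ uniformly in $x$ and $s$.

Let $D=\|W_{\kappa,s}-W_{\infty,s}\|$ and $Y=Y_{\kappa,t}$. Changing the three factors of $W$ one at a time and using Lemma 5 gives $D\le Y\delta$. Also $D\le2Y$. Hence $D^2\le3Y^2\delta^{1/2}$, and
$$\mathbb E_xD^2\le3(\mathbb E_xY^4)^{1/2}(\mathbb E_x\delta)^{1/2}\longrightarrow0$$
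uniformly in $x$ and $s$. ∎

Denote the right side of (3) by $(T_{\kappa,t}\Psi)(x)$. The Cauchy–Schwarz inequality and the identity $\int\mathbb E_x\|\Psi(X_t)\|^2dx=\|\Psi\|^2$ show that $T_{\kappa,t}$ is well defined and that
$$\sup_{s\le t}\|T_{\kappa,s}\|^2\le\sup_x\mathbb E_xY_{\kappa,t}^2 . \tag{20}$$
The same argument and Lemma 6 give
$$\sup_{0\le s\le t}\|T_{\kappa,s}-T_{\infty,s}\|\longrightarrow0. \tag{21}$$

## 6. Identifying the semigroup

The formula with a cutoff is known [GMM]. We include a proof for completeness.

**Lemma 7.** *For $\kappa<\infty$, $T_{\kappa,t}=e^{-tH_\kappa}$.*

*Proof.* We drop the index $\kappa$ from $H,T,W,U,u$. First let $V$ be bounded. By (T3) and the Kato–Rellich theorem, the vectors
$$\Psi=\phi\,\zeta(h'),\qquad \phi\in C_c^\infty(\mathbb R^{3N}),\quad h'\in D(\omega),$$
span a core for $H$. Fix such a $\Psi$, and fix $h\in\mathfrak h$.

Put $v_t=\rho_tf_\kappa$ and $h_t=e^{-t\omega}h-U_t^+$. Then $\dot h_t=-\omega h_t-v_t$ pointwise in $k$. By (17), $W_t\zeta(h)$ is a multiple of $\zeta(h_t)$, and
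$$K_t:=\langle W_t\zeta(h),\zeta(h')\rangle=\exp\Big(u_t-\int_0^tV(X_s)\,ds-\langle h,U_t^-\rangle+\langle h_t,h'\rangle\Big).$$
This process is absolutely continuous, and it is bounded by a constant on each bounded time interval. By (2) and (T3), for almost every $t$,
$$\begin{aligned}\dot K_t&=-\big(NE_\kappa+V(X_t)+\langle h_t,\omega h'\rangle+\langle h_t,v_t\rangle+\langle v_t,h'\rangle\big)K_t\\&=-\big\langle W_t\zeta(h),\big(NE_\kappa+V(X_t)+H_f+\varphi(v_t)\big)\zeta(h')\big\rangle .\end{aligned}$$
Apply Itô's formula to $K_t\phi(X_t)$ and take expectations:
$$\langle\zeta(h),(T_t\Psi)(x)\rangle=\langle\zeta(h),\Psi(x)\rangle-\int_0^t\langle\zeta(h),(T_sH\Psi)(x)\rangle\,ds .$$
Integrate against test functions in $x$. By density and (20), we obtain the weak identity
$$T_t\Psi=\Psi-\int_0^tT_sH\Psi\,ds\qquad\text{for all }\Psi\in D(H).$$

Thus $t\mapsto T_t\Psi$ is locally Lipschitz for $\Psi\in D(H)$. By (20), $T$ is therefore strongly continuous, and so $\frac d{dt}T_t\Psi=-T_tH\Psi$ on $D(H)$. It follows that $s\mapsto T_se^{-(t-s)H}\Psi$ has derivative zero on $[0,t]$. Hence $T_t=e^{-tH}$.

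For general $V$, apply this to $\min(V_+,m)-\min(V_-,n)$. Let $m\to\infty$ and then $n\to\infty$. The semigroups converge strongly by (T4). The expectations converge by dominated convergence, with majorant $Y_{\kappa,t}\|\Psi(X_t)\|$. ∎

**Proof of (iii)–(v).** By Lemma 7 and (21), $T_{\infty,t}$ is the norm limit of the semigroups $e^{-tH_\kappa}$, uniformly on compact subsets of $[0,\infty)$. It is therefore a strongly continuous semigroup of bounded self-adjoint operators. So $T_{\infty,t}=e^{-tH_\infty}$ for a self-adjoint operator $H_\infty$. This proves (iv) and the convergence of the semigroups.

Since $\|T_{\kappa,t}\|=e^{-t\inf\sigma(H_\kappa)}$, (19) and (20) give (v). Finally, for $a>Cg^4N^3+c(V_-)$,
$$\|(H_\kappa+a)^{-1}-(H_\infty+a)^{-1}\|\le\int_0^\infty e^{-at}\|T_{\kappa,t}-T_{\infty,t}\|\,dt\longrightarrow0$$
by (v) and dominated convergence. The theorem is proved. ∎

## 7. Fiber Hamiltonians

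Let $N=1$ and $V=0$, and write $P_f=d\Gamma(k)$. For $P\in\mathbb R^3$ and $\kappa<\infty$ put
$$H_\kappa(P)=\tfrac12(P-P_f)^2+H_f+\varphi(f_\kappa)+E_\kappa .$$

**Corollary.** *For every $P$, $H_\kappa(P)$ converges in the norm resolvent sense to a self-adjoint operator $H_\infty(P)\ge-Cg^4$. For all $\kappa\le\infty$, $t\ge0$ and $\psi\in\mathcal F$,*
$$e^{-tH_\kappa(P)}\psi=\mathbb E_0\big[W_{\kappa,t}^*\,e^{i(P-P_f)\cdot X_t}\psi\big].$$

*Proof.* Call the right side $\hat T_{\kappa,t}(P)\psi$. The Lee–Low–Pines unitary [LLP],
$$(Q\Phi)(x)=(2\pi)^{-3/2}\int e^{i(P-P_f)\cdot x}\Phi(P)\,dP,$$
satisfies $Q^*H_\kappa Q=\int^\oplus H_\kappa(P)\,dP$ for $\kappa<\infty$.

Translating the path by $x$ leaves $u$ unchanged and multiplies $U^\pm$ by $e^{-ik\cdot x}$. So it replaces $W$ by $e^{-iP_f\cdot x}We^{iP_f\cdot x}$. Fubini's theorem, applied to $\Phi\in L^1\cap L^2$, now gives $Q^*T_{\kappa,t}Q=\int^\oplus\hat T_{\kappa,t}(P)\,dP$.

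For $\kappa<\infty$, Lemma 7 therefore proves the formula for almost every $P$. Both sides are strongly continuous in $P$, so it holds for every $P$. Finally,
$$\|\hat T_{\kappa,t}(P)\|\le\mathbb E_0Y_{\kappa,t},\qquad\|\hat T_{\kappa,t}(P)-\hat T_{\infty,t}(P)\|\le\mathbb E_0\|W_{\kappa,t}-W_{\infty,t}\| .$$
By (19) and Lemma 6, the proof of (iii)–(v) applies verbatim. ∎
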